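\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\def\mc{\mathcal}
\def\mb{\mathbb}
\def\ddb{\partial\bar\partial}
\def\Bl{{\rm Bl}}
\def\Sym{{\rm Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Bimeromorphic invariance and Fujiki's class]
{Bimeromorphic invariance of the $\partial\bar\partial$-property and
Fujiki's class $\mathcal C$: monodromy and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

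\begin{abstract}
Let $X$ be a compact complex manifold of algebraic codimension at most one,
or a smooth family of Moishezon manifolds over a projective base, or a fiber
bundle with K\"ahler fiber over a projective base.  We prove that $X$ is
bimeromorphic to a K\"ahler manifold if and only if every modification of
$X\times X\times\mathbb P^1$ satisfies the $\partial\bar\partial$-lemma.
This criterion involves no metric and no positivity.  It shows that every
$\partial\bar\partial$-manifold of these three types outside Fujiki's class
$\mathcal C$ produces a counterexample to L.~Alessandrini's modification
question.  The main step derives the finiteness of the monodromy on Hodge
classes from the $\partial\bar\partial$-lemma alone, by a wall-crossing
argument for harmonic sections on branched double covers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Introduction}

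Let $X$ be a compact complex manifold in Fujiki's class $\mc C$, that is,
bimeromorphic to a compact K\"ahler manifold.  Then $X$ satisfies the
$\ddb$-lemma, and so does every manifold obtained from $X$ by products,
modifications and passage to submanifolds.  Many manifolds outside $\mc C$
also satisfy the lemma.  This paper is concerned with whether they can do so
in the same stable way.

By A.~N.~Parshin \cite{Pr66} and
P.~Deligne--P.~Griffiths--J.~Morgan--D.~Sullivan
\cite[Theorem 5.22]{DGMS75}, the lemma passes from a modification of $X$ to
$X$.  L.~Alessandrini \cite[\S~1]{Al17} asked whether it also passes from $X$
to its modifications.  The blow-up formulae of S.~Rao--S.~Yang--X.~Yang
\cite{RYY19}, S.~Yang--X.~Yang \cite{YY20},
D.~Angella--T.~Suwa--N.~Tardini--A.~Tomassini \cite{ASTT20} and J.~Stelzig
\cite{St21} led to a positive answer for threefolds, and L.~Meng \cite{Mn21}
related the general case to heredity for submanifolds.  Recently,
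W.~Liu--Rao \cite{LR26} gave a negative answer in every dimension at least
four, using a twistor space of N.~Honda which contains a divisor
bimeromorphic to a Hopf surface.

It remains to understand for which manifolds the answer is positive.  We call
a compact complex manifold \emph{bimeromorphically $\ddb$} if all its smooth
modifications satisfy the $\ddb$-lemma.  Every $\ddb$-threefold has this
property, so it should be tested on products.

\begin{quest}\label{quest-main}
If all powers of $X$ are bimeromorphically $\ddb$, does $X$ belong to the
class $\mc C$?
\end{quest}

We give an affirmative answer for three classes of manifolds.  Below, $a(X)$
denotes the algebraic dimension.

\begin{mthm}\label{main-thm}
Let $X$ be a compact complex manifold of dimension $n$ satisfying one of the
following conditions:
\begin{enumerate}[(a)]
\item $a(X)\geq n-1$;
\item $X$ admits a holomorphic submersion with Moishezon fibers onto a
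projective manifold;
\item $X$ is a holomorphic fiber bundle with K\"ahler fiber over a projective
manifold.
\end{enumerate}
Then the following statements are equivalent:
\begin{enumerate}[(i)]
\item $X$ belongs to Fujiki's class $\mc C$;
\item $X\times X\times\mb P^1$ is bimeromorphically $\ddb$;
\item $X\times X\times X$ is bimeromorphically $\ddb$.
\end{enumerate}
In case $(c)$, they are also equivalent to $X$ being K\"ahler.
\end{mthm}

Since the $\ddb$-lemma is preserved by products, we obtain the following
consequence.

\begin{cor}\label{cor-counterexamples}
Let $X$ be any $\ddb$-manifold of type $(a)$, $(b)$ or $(c)$ which is not in
the class $\mc C$.  Then the $\ddb$-manifold $X\times X\times\mb P^1$ has a
smooth modification for which the $\ddb$-lemma fails.
\end{cor}

Thus, among these manifolds, the failure discovered in \cite{LR26} occurs
whenever it is not excluded by the existence of a K\"ahler model.  The
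corollary applies, for instance, to the $\ddb$ Nakamura manifolds of
H.~Kasuya and Angella--Kasuya \cite{Ka13,AK17} and to the simply connected
threefold of \cite{ASTT20}.

The usual criteria for membership in $\mc C$ start from a positive object.
J.-P.~Demailly--M.~P\u aun \cite[Theorem 3.4]{DP04} require a K\"ahler
current, and the recent K\"ahler criteria of G.~Ren--K.~Tang \cite{RT26} and
S.~Chen--F.~Zheng \cite{CZ26} require a pluriclosed metric.  Conditions (ii)
and (iii) concern only double complexes of forms.  In this respect
Theorem~\ref{main-thm} resembles the characterization of K\"ahler surfaces by
the parity of $b_1$.

A fibration with K\"ahler base and fibers can fail to lie in $\mc C$ for two
reasons, both going back to A.~Blanchard \cite{Bl56}.  The monodromy may
preserve no positive class on the fiber, or an invariant class may fail to
extend to the total space.  Each is compatible with the $\ddb$-lemma on $X$.
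Our second result removes the first obstruction.

\begin{mthm}\label{main-monodromy}
Let $g:Y\to C$ be a proper holomorphic submersion onto a compact Riemann
surface, whose fibers satisfy the $\ddb$-lemma.  Suppose that
$C'\times_CY\times_CY$ satisfies the $\ddb$-lemma for every finite map
$C'\to C$ of compact Riemann surfaces.  Then every local subsystem of
$R^{2p}g_*\mb Q$ consisting of classes of type $(p,p)$ has finite monodromy.
\end{mthm}

For K\"ahler $Y$, this conclusion follows from the Hodge--Riemann relations.
Here there is no polarization, and we argue as follows.  The $\ddb$-lemma
forces every harmonic section of a local system of $(p,p)$-classes to be
flat.  On the other hand, if an irreducible real local system $W$ has no flat
metric, then the Laplacian on $\Sym^2W$ has a simple positive eigenvalue.  We
consider double covers of $C$ with many branch points in a disc.  On
anti-invariant sections, these points act like a Dirichlet condition.  As the
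disc grows, the eigenvalue crosses zero, and a sign argument shows that a
harmonic section appears on one of the covers.

The second obstruction is removed by Deligne's theory of weights, which
remains available under condition (ii).  The difference map from the fiber
square to the relative Albanese variety transfers the necessary weight
estimate from an algebraic variety to $X$.  We then conclude with the
criteria of Blanchard \cite{Bl56} for fiber bundles and of N.~Nakayama
\cite{Nk02} for elliptic fibrations, and with a direct construction in case
(b).  We do not settle Question~\ref{quest-main} for arbitrary $X$; see
Remark~\ref{rem-limits}.

The sections are arranged as follows.  Section~\ref{preliminaries} treats
heredity, mixed Hodge structures and K\"ahler criteria for fibrations.
Section~\ref{monodromy-part} proves Theorem~\ref{main-monodromy}.
Section~\ref{proof-part} establishes the extension of invariant classes and
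proves Theorem~\ref{main-thm}.  Section~\ref{examples-part} gives examples
and describes the limits of the method.

All manifolds are connected, and submanifolds are closed and embedded.  A
\emph{fibration} is a proper surjective holomorphic map with connected
fibers.  A \emph{model} of an irreducible compact complex space is a compact
complex manifold bimeromorphic to it.

\section{Preliminaries: heredity, weights, and K\"ahler criteria}
\label{preliminaries}

In this section we convert conditions (ii) and (iii) into a statement about
subvarieties and record its Hodge-theoretic consequences.  We then state the
criteria which will be applied at the end of the proof.

\subsection{Heredity}

We use two known results.  The first is the descent of the $\ddb$-lemma under
modifications \cite[Theorem 5.22]{DGMS75}.  It shows that $M$ is
bimeromorphically $\ddb$ if and only if all its models satisfy the lemma.  The
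second is the blow-up criterion \cite[Proposition 3.3]{Mn21}: for a
submanifold $Z\subset M$ of codimension at least two, $\Bl_ZM$ satisfies the
lemma if and only if $M$ and $Z$ do.

\begin{defn}
An irreducible compact complex space is \emph{hereditarily $\ddb$} if all its
models, and all their submanifolds, satisfy the $\ddb$-lemma.
\end{defn}

Spaces in the class $\mc C$ have this property, since $\mc C$ is stable under
passage to subvarieties \cite{Fj78,Va89}.  The next lemma is a variant of the
reduction in \cite{Mn21}.

\begin{lemma}\label{lem-heredity}
If $M$ is bimeromorphically $\ddb$, then every irreducible analytic subset
$Z\subset M$ of codimension at least two is hereditarily $\ddb$.
\end{lemma}

\begin{proof}
Let $Z'$ be a model of $Z$.  Embedded resolution gives a smooth strict
transform $Z_1$ in a modification $M_1$ of $M$.  By \cite{Hi75}, a sequence of
blow-ups of $Z_1$ with smooth centers gives a manifold $Z_2$ with a
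modification $Z_2\to Z'$.  Blowing up the same centers in $M_1$ embeds $Z_2$
in a modification $M_2$ of $M$.  Since $\Bl_{Z_2}M_2$ satisfies the lemma, so
does $Z_2$, and hence so does $Z'$.

Let $A\subset Z'$ be a submanifold.  If its codimension is at least two,
apply the blow-up criterion to the model $\Bl_AZ'$ of $Z$.  If $A$ is a
divisor, apply the first paragraph to its strict transform in
$Z_2\subset M_2$.
\end{proof}

\begin{cor}\label{cor-H}
Let $n=\dim X\geq2$.  Each of the conditions $(ii)$ and $(iii)$ of
Theorem~\ref{main-thm} implies:
\begin{enumerate}
\item[$(\mathrm H)$] every irreducible analytic subset of codimension at
least two in $X\times X\times\mb P^1$ is hereditarily $\ddb$.
\end{enumerate}
\end{cor}

\begin{proof}
For (ii), this is Lemma~\ref{lem-heredity}.  For (iii), apply that lemma to
the blow-up of $X^3$ along $X\times X\times\{x\}$, whose exceptional divisor
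$X\times X\times\mb P^{n-1}$ contains $X\times X\times\mb P^1$.
\end{proof}

The factor $\mb P^1$ allows us to make finite base changes.

\begin{lemma}\label{lem-base-change}
Assume $(\mathrm H)$.  Let $f:X\to B$ be a fibration onto a projective
manifold of positive dimension, smooth over a Zariski open set $B^\circ$.
Let $B'\to B$ be a finite map from a projective manifold whose image meets
$B^\circ$.  Then the components of $B'\times_BX$ and
$B'\times_BX\times_BX$ which dominate $B'$ are hereditarily $\ddb$.
\end{lemma}

\begin{proof}
Choose a rational function $\varphi$ on $B'$ which generates its function
field over that of its image.  The map $(b',x,x')\mapsto(x,x',\varphi(b'))$
sends the second component bimeromorphically onto an analytic subset of
$X\times X\times\mb P^1$ of codimension at least $\dim B+1\geq2$.  For the
first component, restrict to $x=x'$.
\end{proof}

\subsection{Mixed Hodge structures}

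Let $Z^\circ$ be a nonempty Zariski open subset of a hereditarily
$\ddb$-manifold $Z$.  Let $A^\circ\subset Z^\circ$ be either empty or a
submanifold whose closure in $Z$ is analytic and hereditarily $\ddb$.  A
morphism of such pairs is a holomorphic map of pairs which is meromorphic on
the compactifications.

\begin{prop}\label{prop-mhs}
The groups $H^k(Z^\circ,A^\circ;\mb Q)$ carry functorial mixed Hodge
structures, compatible with the exact sequence of the pair.  Moreover,
\[
 W_{k-1}H^k(Z^\circ)=0,\qquad
 W_kH^k(Z^\circ)=\operatorname{im}\bigl(H^k(Z)\to H^k(Z^\circ)\bigr).
\]
\end{prop}

\begin{proof}
This is Deligne's construction \cite[\S~3.2]{De71}, \cite[\S~8]{De74}, which
A.~Fujiki \cite{Fj80} extended to the class $\mc C$.  Choose compactifications
of $Z^\circ$ and $A^\circ$ by simple normal crossing divisors, such that the
inclusion extends holomorphically.  Through residues, the weight-graded
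pieces of the logarithmic de Rham complexes are shifts of the de Rham
complexes of the closed strata.  The logarithmic complexes are therefore mixed
Hodge complexes as soon as, on each stratum, the Fr\"olicher spectral sequence
degenerates at $E_1$ and defines pure Hodge structures.  This condition is the
$\ddb$-lemma \cite[(5.21)]{DGMS75}, and it holds by hypothesis.

Relative cohomology is obtained from the mixed cone
\cite[Theorem 3.22]{PS08}.  Functoriality and independence of choices follow
by resolving indeterminacies.  The last formula holds for a normal crossing
compactification dominating $Z$, and then for $Z$ by pull-back and
push-forward.
\end{proof}

\subsection{K\"ahler criteria for fibrations}

The first two criteria are quoted from the literature.

\begin{thm}[{Blanchard, \cite[Th\'eor\`eme principal II]{Bl56}}]
\label{thm-blanchard}
Let $X\to B$ be a holomorphic fiber bundle with compact K\"ahler base $B$ and
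fiber $F$.  Suppose that $\pi_1(B)$ acts trivially on $H^1(F,\mb R)$ and fixes
a K\"ahler class, and that $b_1(X)=b_1(B)+b_1(F)$.  Then $X$ is K\"ahler.
\end{thm}

\begin{thm}[{Nakayama, \cite[\S~7.4]{Nk02}}]\label{thm-nakayama}
Let $X\to B$ be a fibration of a compact complex manifold over a compact
K\"ahler manifold, whose general fiber $F$ is an elliptic curve.  Then $X$
belongs to $\mc C$ if and only if the restriction
$H^2(X,\mb R)\to H^2(F,\mb R)$ is nonzero.
\end{thm}

The third criterion is also known; compare B.~Claudon--A.~H\"oring--H.-Y.~Lin
\cite[\S~2]{CHL19}.  We include the argument in the form needed below.  The
symbol $d_2$ always denotes the differential of the Leray spectral sequence.

\begin{lemma}\label{lem-torsor}
Let $q:T\to B$ be a smooth family of complex tori, and let
$Q\in H^0(B,R^2q_*\mb Q)$ be a K\"ahler class on each fiber.  If $d_2Q=0$,
then $Q$ is the restriction of a class on $T$.  If in addition $B$ is
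projective, then $T$ is K\"ahler.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the local system $H_1(T_b,\mb Z)$, and let
$\mc E\supset\Lambda_{\mb R}$ be the holomorphic bundle of Lie algebras of the
fibers.  Choose holomorphic sections $s_i$ over a sufficiently fine covering
and write $s_j-s_i=\exp e_{ij}$.  The coboundary of $(e_{ij})$ defines a
class $c\in H^2(B,\Lambda_{\mb R})$.

A partition of unity gives a $\Lambda_{\mb R}$-valued connection form
$\theta$ on $T$, whose curvature $d\theta$ is the pull-back of a form
representing $\pm c$.  Since $dQ(\theta,\theta)=2Q(d\theta,\theta)$, the class
$d_2Q$ is a nonzero multiple of $Q(c,\cdot)$.  As $Q$ is nondegenerate, $c=0$.
We may thus take $\theta$ closed, which proves the first assertion.

Since $c=0$, there are flat sections $r_{ij}$ of $\Lambda_{\mb R}$ such that
$(e_{ij}-r_{ij})$ is a cocycle.  If $B$ is projective, then
$H^1(B,\Lambda_{\mb R})$ is a Hodge structure of weight zero whose
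$(-1,1)$-part is $H^1(B,\mc E)$; see \cite[Theorem 2.9]{Zu79}.  Hence
$H^1(B,\Lambda_{\mb R})\to H^1(B,\mc E)$ is onto, and after changing the $s_i$
we may assume that all $e_{ij}$ are flat.  The constant two-form defined by
$Q$ on $\Lambda_{\mb R}/\Lambda$ is then preserved by the gluing maps.  It
gives a closed $(1,1)$-form on $T$, the Betti form, which is positive on the
fibers.  Adding a large multiple of a K\"ahler form of $B$ makes it positive.
\end{proof}

\section{Harmonic sections and finiteness of monodromy}
\label{monodromy-part}

This section proves Theorem~\ref{main-monodromy}.  We first show that the
$\ddb$-lemma excludes non-flat harmonic sections.  We then study the
Dirichlet problem for the Laplacian of a local system, and use it to produce
such sections on branched covers.

Fix a compact Riemann surface $C$ with a K\"ahler form $\omega$.  A smooth
section of the flat bundle associated with a real local system is called
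\emph{harmonic} if its components in flat frames are harmonic functions.

\subsection{An obstruction to the
\texorpdfstring{$\partial\bar\partial$}{ddbar}-lemma}

The following proposition is the only place in this section where the lemma
is used.

\begin{prop}\label{prop-harmonic-flat}
Let $g:Y\to C$ be a proper holomorphic submersion such that $Y$ and all fibers
satisfy the $\ddb$-lemma.  Let $E\subset R^{2p}g_*\mb R$ be a local subsystem
consisting of classes of type $(p,p)$.  Then every harmonic section of $E$ is
flat.
\end{prop}

\begin{proof}
We may assume $p\geq1$.  The Hodge and Bott--Chern numbers of the fibers are
upper semicontinuous and add up to the Betti numbers, so they are constant.
The corresponding harmonic projections and Green operators therefore depend
smoothly on the fiber \cite{KS60}.  All fiberwise choices below are made with
these operators.

Let $I$ be the ideal of forms on $Y$ generated by one-forms on $C$, so that
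$I^2$ is generated by $g^*\omega$.  Suppose that $\alpha\in I$ and
$d\alpha\in I^2$.  Contracting $\alpha$ with lifts of tangent vectors of $C$
gives closed forms on the fibers.  Their classes define a one-form
$\langle\alpha\rangle$ on $C$ with values in the cohomology bundle.  With
$\nabla$ the Gauss--Manin connection, the first page of the spectral sequence
of the filtration by powers of $I$ gives the following facts:
\begin{enumerate}[(1)]
\item if $\eta$ is closed on the fibers, then
$\langle d\eta\rangle=\nabla[\eta]$;
\item if $d\alpha=g^*\omega\wedge b$, then $b$ is closed on the fibers and
$\nabla\langle\alpha\rangle=\omega\otimes[b]$;
\item if $\langle\alpha\rangle=0$, then $\alpha\in dI+I^2$.
\end{enumerate}
Let $u$ be a harmonic section.  Then $\nabla u=\partial u+\bar\partial u$ and
$\nabla(\partial u)=0$.

\smallskip
\noindent\emph{Step 1: a closed form inducing $\partial u$.}
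In a local coordinate $z$ on $C$, choose a $(p,p)$-form $\varphi$ which is
closed on the fibers and represents $\partial u/\partial z$.  Patching the
forms $dz\wedge\varphi$ by a partition of unity on $C$, we obtain a
$(p+1,p)$-form $\alpha_0\in I$ with
\[
 \langle\alpha_0\rangle=\partial u,\qquad
 d\alpha_0=g^*\omega\wedge b,\qquad b=b^{p,p}+b^{p+1,p-1}.
\]
By (2), $b$ is exact on each fiber.  By $E_1$-degeneration on the fiber,
$b^{p,p}=\bar\partial c_1$ with $c_1$ of type $(p,p-1)$.  Then $b-dc_1$ is
exact and of pure type $(p+1,p-1)$, so it equals $\ddb e$.  Thus
$c=c_1+\bar\partial e$ has type $(p,p-1)$ and satisfies $dc=b$ on the fibers.
Extend $c$ to a form of the same type on $Y$.  The form
$\alpha=\alpha_0-g^*\omega\wedge c$ is closed, has type $(p+1,p)$, and
satisfies $\langle\alpha\rangle=\partial u$.

\smallskip
\noindent\emph{Step 2: an exact form inducing $\partial u$.}
Choose $\eta$ closed on the fibers with $[\eta]=u$.  By (1), we have
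$\langle\alpha+\bar\alpha-d\eta\rangle=0$.  By (3), $\alpha+\bar\alpha$ is
cohomologous to a form $g^*\omega\wedge\gamma$, where $\gamma$ is closed on the
fibers.  Changing $\gamma$ by a fiberwise exact form does not affect this
class, so we may assume that each component $\gamma^{r,s}$ is closed on the
fibers.  Now
\[
 \alpha+\bar\alpha-\sum_{r+s=2p-1}g^*\omega\wedge\gamma^{r,s}
\]
is an exact sum of closed forms of pure type.  By the Hodge decomposition on
$Y$, its component $\alpha'=\alpha-g^*\omega\wedge\gamma^{p,p-1}$ is exact.

\smallskip
\noindent\emph{Step 3: conclusion.}
The $\ddb$-lemma on $Y$ gives $\alpha'=d(\bar\partial\beta)$ with $\beta$ of
type $(p,p-1)$.  Since $\alpha'\in I$, the form $\bar\partial\beta$ is closed
on the fibers.  Being $\bar\partial$-exact, it is $d$-exact there.  Hence
\[
 \partial u=\langle\alpha'\rangle=\nabla[\bar\partial\beta]=0.
\]
As $u$ is real, it is flat.
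\end{proof}

\subsection{The sign of the Laplacian}\label{subsec-sign}

We attach a sign to the Laplacian of a real local system $S$ on $C$.  It can
change in a family only when a harmonic section appears.

Define $\Delta$ on sections of $S$ by $(\Delta u)\,\omega=d*du$ in flat
frames.  This operator need not be self-adjoint.  Choose a Euclidean metric
and a metric connection $\nabla^0$ on the underlying bundle.  For a finite map
$\pi:C'\to C$, pull back these data and set
\[
 \|u\|_0^2=\frac1{\deg\pi}\int_{C'}|u|^2\,\pi^*\omega,\qquad
 \|u\|_1^2=\|u\|_0^2+\frac1{\deg\pi}\int_{C'}
 \langle\nabla^0u\wedge*\nabla^0u\rangle.
\]
By conformal invariance of the second integral and the Poincar\'e inequality,
$\|\cdot\|_1$ is a Hilbert norm on the Sobolev space $W^{1,2}(C',\pi^*S)$.
Write
\[
 \mc B(u,w):=-\frac1{\deg\pi}\int_{C'}\langle d*du,w\rangle=(u,w)_1+k(u,w).
\]
The form $k$ involves at most one derivative, which can be placed on either
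argument.  Its coefficients are pulled back from $C$.  Therefore
\begin{equation}\label{eq-k}
 |k(u,w)|\leq c_0\min\{\|u\|_1\|w\|_0,\ \|u\|_0\|w\|_1\}
\end{equation}
with $c_0$ independent of $\pi$.

On a closed subspace $H\subset W^{1,2}(C',\pi^*S)$, the form $\mc B$ is
represented by an operator $T_H=1+K_H$ with $K_H$ compact.  When $T_H$ is
invertible, let $\varepsilon(H)\in\{\pm1\}$ be its Leray--Schauder degree.
It equals $(-1)^m$, where $m$ is the total algebraic multiplicity of the
negative eigenvalues of $T_H$.  On invertible compact perturbations of the
identity, this degree is locally constant and multiplicative, and it equals
$1$ on coercive operators; see \cite[\S~8]{Dm85}.

A \emph{disc} will mean a smoothly embedded closed disc $D\subset C$.  Put
$H_D=W^{1,2}_0(C\setminus D,S)$; we also allow $D=\varnothing$.  By
\eqref{eq-k}, there is $\mu>0$, independent of $D$, such that
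$\mc B+\mu(\cdot,\cdot)_0$ is coercive.  All real Dirichlet eigenvalues of
$\Delta$ are then less than $\mu$.  Let $G_D=(\mu-\Delta)^{-1}$ be the
Dirichlet resolvent.  The operator $T_{H_D}$ is the product of a coercive
operator and $1-\mu G_D$.  Consequently, if $0$ is not an eigenvalue,
\begin{equation}\label{eq-sign}
 \varepsilon(H_D)=(-1)^{m(D)},
\end{equation}
where $m(D)$ is the total algebraic multiplicity of the positive Dirichlet
eigenvalues of $\Delta$.

\subsection{The principal eigenvalue}

In this subsection, $W$ is an irreducible real local system on $C$ without a
flat Euclidean metric, and $S=\Sym^2W$.  We regard sections of $S$ as
quadratic forms on $W^*$, and show that both signs occur in \eqref{eq-sign}.

\begin{lemma}\label{lem-principal}
For every disc $D$, and for $D=\varnothing$, the operator $\Delta$ has a
largest real Dirichlet eigenvalue $\lambda(D)$, which is algebraically
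simple.  Moreover, $\lambda(\varnothing)>0$.
\end{lemma}

\begin{proof}
Put $\Omega=C\setminus D$.  Fix a smooth positive definite section $h_0$ of
$S$ on $C$, and increase $\mu$ so that $(\mu-\Delta)h_0>0$.  The operator
$G_D$ is compact on the space of $C^1$ sections over $\overline\Omega$ which
vanish on the boundary.  We claim that it maps every nonzero semipositive
section $\psi$ into the interior of the cone of semipositive sections.

Let $u=G_D\psi$.  If $u$ were not semipositive, there would be a least $s>0$
with $u+sh_0\geq0$.  For some nonzero local flat section $v$ of $W^*$, the
function $(u+sh_0)(v,v)$ would have an interior minimum equal to zero.  This
contradicts $(\mu-\Delta)(u+sh_0)>0$.  Hence $u\geq0$.

For a flat section $v$ of $W^*$ on the universal cover of $\Omega$, the
function $u(v,v)$ is a nonnegative supersolution of $\mu-\Delta$.  It is thus
positive or identically zero.  The sections of the second kind form a proper
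invariant subspace.  Since $\pi_1(\Omega)\to\pi_1(C)$ is onto and $W$ is
irreducible, this subspace is zero.  So $u$ is positive definite in $\Omega$.
By Hopf's lemma, its inward normal derivative is positive definite on the
boundary.  This proves the claim.

The strong Krein--Rutman theorem \cite[Theorem 19.3]{Dm85} now shows that the
spectral radius $\rho$ of $G_D$ is a positive, algebraically simple eigenvalue
with a positive definite eigensection $h$.  The first assertion follows with
$\lambda(D)=\mu-1/\rho$.

For $D=\varnothing$, we compute in flat frames
\[
 \Delta\log\det h=\lambda(\varnothing)\operatorname{rank}W
 -\bigl|h^{-1/2}(dh)h^{-1/2}\bigr|^2.
\]
The one-form $d\log\det h$ is globally defined, so the left-hand side has
integral zero.  Since $h$ is not flat, $\lambda(\varnothing)>0$.
\end{proof}

\begin{lemma}\label{lem-two-signs}
There are discs $D_-$ and $D_+$ such that $T_{H_{D_\pm}}$ are invertible and
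$\varepsilon(H_{D_\pm})=\pm1$.
\end{lemma}

\begin{proof}
For $u\in H_D$, the H\"older and Sobolev inequalities give
$\|u\|_0\leq c\operatorname{area}(C\setminus D)^{1/4}\|u\|_1$.  Choose $D_+$
with complement of small area.  By \eqref{eq-k}, $\mc B$ is coercive on
$H_{D_+}$.  Thus $\varepsilon(H_{D_+})=1$ and $\lambda(D_+)<0$.

As $D$ decreases to a point, the spaces $H_D$ increase to a dense subspace of
$W^{1,2}(C,S)$.  By coercivity and the compactness of $W^{1,2}\subset L^2$,
the operators $G_D$ converge in norm on $L^2$ to $G_\varnothing$.  A simple
real eigenvalue persists under small real perturbations.  Hence
$\lambda(D_0)>0$ for a small disc $D_0$.

Join $D_0$ to $D_1=D_+$ by an isotopy of discs $D_t$.  The function
$\lambda(D_t)$ is continuous; let $t_0$ be its first zero.  At $t_0$, the only
eigenvalue in $[0,\mu]$ is the simple eigenvalue $0$.  For $t<t_0$ close to
$t_0$, it follows that $\lambda(D_t)>0$ is the only eigenvalue in $[0,\mu]$.
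Take $D_-=D_t$ and apply \eqref{eq-sign}.
\end{proof}

\subsection{Wall-crossing on branched double covers}

We now approximate the Dirichlet condition by a dense set of branch points.
The limit is of the same kind as the one studied by J.~Rauch--M.~Taylor
\cite{RaT75} for domains with many small obstacles.

\begin{thm}\label{thm-wall}
Let $W$ be an irreducible real local system on $C$ without a flat Euclidean
metric.  There is a branched double cover $\pi:C'\to C$ such that $\pi^*E$ has
a non-flat harmonic section for every real local system $E$ having $\Sym^2W$
as a subquotient.
\end{thm}

\begin{proof}
Let $S=\Sym^2W$.  Choose an isotopy $\varphi_t$ of $C$ with
$\varphi_0=\mathrm{id}$ and $\varphi_1(D_-)=D_+$, and now write
$D_t=\varphi_t(D_-)$ for $0\leq t\leq1$.

\smallskip
\noindent\emph{Step 1: the covers.}
Identify $D_-$ with the closed unit disc by a smooth chart defined near it.
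For large $j$, let $P_j$ consist of the points of $j^{-1}\mb Z^2$ of norm at
most $1-1/j$, with the origin removed.  Its cardinality is even.  So there is
a topological double cover $\pi_j:C_j\to C$ branched exactly over $P_j$ and
trivial over $C\setminus D_-$.  Let $C_{j,t}$ be $C_j$ with the complex
structure for which $\varphi_t\circ\pi_j$ is holomorphic.

Let $H_{j,t}$ be the space of $W^{1,2}$ sections of the pull-back of $S$ to
$C_{j,t}$ which are anti-invariant under the covering involution.  Sections
supported away from the ramification points are dense in it.  The isotopy
lifts to $S$ by parallel transport and is uniformly bi-Lipschitz.  It
therefore identifies the spaces $H_{j,t}$ for fixed $j$, and under this
identification $T_{H_{j,t}}$ is norm-continuous in $t$.

\smallskip
\noindent\emph{Step 2: a Poincar\'e inequality.}
For $u\in H_{j,t}$, the function $|u|$ descends to $C$.  We claim that
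\begin{equation}\label{eq-poincare}
 \int_{D_t}|u|^2\omega\leq c\,j^{-2}\|u\|_1^2.
\end{equation}
It suffices to treat $t=0$, and we may trivialize $S$ near $D_-$.  The round
discs of radius $9/(2j)$ centered at the points of $P_j$ cover $D_-$ with
bounded multiplicity.  After rescaling by $j$, only finitely many
configurations of branch points occur in them.  The double cover of each such
disc is connected, and an anti-invariant function on it has mean zero.
Applying the Poincar\'e inequality on these finitely many covers, rescaling
and summing, we obtain \eqref{eq-poincare}.

\smallskip
\noindent\emph{Step 3: comparison with the Dirichlet problem.}
Fix $t\in\{0,1\}$.  Placing a section with opposite signs on the two sheets
over $\Omega=C\setminus D_t$ embeds $H_{D_t}$ isometrically in $H_{j,t}$.  We
claim that
\[
 \delta_j:=\sup\{\|w\|_0:\ w\in H_{j,t},\ w\perp H_{D_t},\ \|w\|_1\leq1\}
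\]
tends to zero.  Let $w_j$ be such sections.  Along a subsequence, their
restrictions to one sheet converge weakly in $W^{1,2}(\Omega)$ and strongly in
$L^2(\Omega)$ to a section $w$.  The functions $|w_j|$ are bounded in
$W^{1,2}(C)$, and they tend to zero on $D_t$ by \eqref{eq-poincare}.  So the
extension of $|w|$ by zero lies in $W^{1,2}(C)$, which means that
$w\in H_{D_t}$.  Then $(w_j,w)_1=0$ for all $j$, whence $w=0$.  This proves the
claim.

Let $\Pi$ be the orthogonal projection onto $H_{D_t}$, and write
$K=K_{H_{j,t}}$.  By \eqref{eq-k},
\[
 \|K-\Pi K\Pi\|\leq2c_0\delta_j.
\]
The operator $1+\Pi K\Pi=T_{H_{D_t}}\oplus1$ has an inverse whose norm is
independent of $j$.  Hence, for large $j$, the operator $T_{H_{j,t}}$ is
invertible and $\varepsilon(H_{j,t})=\varepsilon(H_{D_t})$.

\smallskip
\noindent\emph{Step 4: the harmonic section.}
For large $j$, we have shown that $\varepsilon(H_{j,0})=-1$ and
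$\varepsilon(H_{j,1})=1$.  By Step~1, $T_{H_{j,t}}$ is not invertible for some
$t$, and therefore has a kernel.  Put $C'=C_{j,t}$.  By elliptic regularity,
$\pi^*S$ has a nonzero anti-invariant harmonic section.

For any real local system $E$, the operator $d*d$ from anti-invariant sections
of $\pi^*E$ to anti-invariant $\pi^*E$-valued two-forms has index zero, by
\S~\ref{subsec-sign}.  If it is injective for $E$, it is thus bijective for
every local subsystem of $E$, and by the five lemma for every subquotient.
So it has a kernel whenever $S$ is a subquotient of $E$.  Finally, an
anti-invariant section vanishes at the ramification points, and cannot be flat
unless it is zero.
\end{proof}

\subsection{Finiteness of monodromy}

We combine the obstruction with the existence theorem.  Real coefficients are
retained for the application to fiber bundles.

\begin{prop}\label{prop-monodromy}
Let $g:Y\to C$ be as in Theorem~\ref{main-monodromy}, and let
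$N\subset R^{2p}g_*\mb R$ be a local subsystem consisting of classes of type
$(p,p)$.
\begin{enumerate}[(i)]
\item All eigenvalues of the monodromy on $N$ have modulus one.
\item If a subgroup of finite index in $\pi_1(C)$ acts on $N$ by unipotent
transformations, then it acts trivially.
\end{enumerate}
\end{prop}

\begin{proof}
By the K\"unneth formula, $N$ and $N\otimes N$ are local systems of classes of
types $(p,p)$ and $(2p,2p)$ on the fibers of $Y\times_CY$.  By
Proposition~\ref{prop-harmonic-flat}, their harmonic sections on every finite
cover $C'$ are flat.  Theorem~\ref{thm-wall}, applied with $E=N\otimes N$,
shows that every irreducible subquotient of $N$ has a flat metric.  This
proves (i).

For (ii), pass to the \'etale cover defined by the subgroup, and let $N_0$ be
the space of invariants.  Suppose that $N_0\neq N$.  By Kolchin's theorem,
there is a vector $e\notin N_0$ which is invariant modulo $N_0$.  Regard $e$ as
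a multivalued flat section.  Its continuation along a loop $\gamma$ is
$e+\chi(\gamma)$, where $\chi$ is a nonzero homomorphism to $N_0$.  Hodge
theory on the curve gives a multivalued harmonic function $\psi$ with values
in $N_0$ and periods $\chi$.  Then $e-\psi$ is a single-valued harmonic
section which is not flat, a contradiction.
\end{proof}

We shall use the following standard fact.  If all eigenvalues of a matrix in
$\mathrm{GL}_r(\mb Z)$ have modulus one, they are roots of unity by
Kronecker's theorem.  If the matrix is moreover congruent to the identity
modulo $3$, it is unipotent.

\begin{proof}[Proof of Theorem~\ref{main-monodromy}]
The monodromy preserves a lattice in the given rational local system.  By
Proposition~\ref{prop-monodromy}.(i) and the preceding fact, the congruence
subgroup of level $3$ acts unipotently.  It acts trivially by
Proposition~\ref{prop-monodromy}.(ii).
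\end{proof}

\section{Invariant classes and the proof of the main theorem}
\label{proof-part}

In \S~\ref{monodromy-part}, the $\ddb$-lemma was used to obtain invariant
classes on the fibers.  We now show that their Leray differentials vanish, and
then treat the three cases of Theorem~\ref{main-thm} in turn.

\subsection{Vanishing of the Leray differential}

Let $f:X\to B$ be a fibration onto a projective manifold.  Suppose that $f$ is
smooth with Moishezon fibers over a Zariski open set $B^\circ$, and put
$X^\circ=f^{-1}(B^\circ)$ and $V=R^1f_*\mb Q|_{B^\circ}$.  The Albanese tori of
the fibers form a family of groups $J\to B^\circ$.  Integration of holomorphic
one-forms defines the \emph{difference map}
\[
 \delta:Y^\circ:=X^\circ\times_{B^\circ}X^\circ\longrightarrow J,
 \qquad\delta(x,x')=\int_x^{x'}.
\]

\begin{prop}\label{prop-d2}
Assume $(\mathrm H)$.  Suppose that $J\to B^\circ$ is an algebraic family of
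abelian varieties, and that $\delta$ is meromorphic as a map from the closure
of $Y^\circ$ in $X\times X$ to a projective compactification of $J$.  Then
\[
 d_2:H^0(B^\circ,R^2f_*\mb Q)\longrightarrow H^2(B^\circ,V)
\]
is zero.
\end{prop}

\begin{proof}
Let $h$ be a flat section of $R^2f_*\mb Q$.  For a subset $A\subset B^\circ$,
write $X_A$, $Y_A$ and $J_A$ for its inverse images.  Below,
Lemma~\ref{lem-base-change} ensures that Proposition~\ref{prop-mhs} applies to
all the spaces and pairs which occur.

\smallskip
\noindent\emph{Step 1: reduction to an affine surface.}
Suppose that $\dim B\geq3$, and let $\Sigma\subset B$ be a general complete
intersection surface.  The pair $(B^\circ,\Sigma\cap B^\circ)$ is
$2$-connected by the Lefschetz theorem \cite[Part II, \S~1.2]{GM88}.  So
restriction is injective on $H^2(B^\circ,V)$.  Replacing $f$ by its restriction
over $\Sigma$, we may assume that $\dim B\leq2$.

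It suffices to extend $h$ to a class on $X_U$ for one nonempty affine open set
$U\subset B^\circ$.  Indeed, for a fiber $F$, the restriction
$H^2(X_U)\to H^2(F)$ is strict for the weight filtration and has a pure target
of weight two.  Hence
\begin{equation}\label{eq-strict}
 \operatorname{im}\bigl(H^2(X_U)\to H^2(F)\bigr)
 =\operatorname{im}\bigl(H^2(X)\to H^2(F)\bigr),
\end{equation}
and a section which comes from $X$ is killed by $d_2$.  The extension always
exists when $U$ is an affine curve.  So let $U$ be an affine surface, and let
$A\subset U$ be a general hyperplane section.

\smallskip
\noindent\emph{Step 2: comparison of two mixed Hodge structures.}
By the Lefschetz and Andreotti--Frankel theorems, $H^i(U,A;L)=0$ for every
local system $L$ and every $i\neq2$.  Put $M=H^2(U,A;V)$.  The Leray spectral
sequences give
\[
 H^3(X_U,X_A)=M,\qquad H^3(J_U,J_A)=M,\qquad H^3(Y_U,Y_A)=M\oplus M.
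\]
Let $M_X$ and $M_J$ denote $M$ with the mixed Hodge structures given by the
first two identifications.  The projections $p_1,p_2:Y_U\to X_U$ induce an
isomorphism of mixed Hodge structures
$M_X\oplus M_X\to H^3(Y_U,Y_A)$.  On the first cohomology of the fibers, we
have $\delta^*=p_2^*-p_1^*$.  Since $\delta$ is meromorphic, the map
$m\mapsto(-m,m)$ is a morphism $M_J\to M_X\oplus M_X$.  Thus the identity
$M_J\to M_X$ is a bijective morphism, and the two structures coincide.

The map $M_J\to H^3(J_U)$ vanishes on $W_2M_J$, because $H^3(J_U)$ has weights
at least three.  It factors as
\[
 M\longrightarrow H^2(U,V)\longrightarrow H^3(J_U).
\]
The second arrow is injective, since the Leray spectral sequence of an abelian
scheme degenerates.  We conclude that
\begin{equation}\label{eq-W2}
 W_2M_X\subset\ker\bigl(M\to H^2(U,V)\bigr)
 =\operatorname{im}\bigl(H^1(A,V)\to M\bigr).
\end{equation}

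\smallskip
\noindent\emph{Step 3: extension of $h$.}
As $A$ is an affine curve, there is an exact sequence
\[
 0\longrightarrow H^1(A,V)\longrightarrow H^2(X_A)
 \longrightarrow H^0(A,R^2f_*\mb Q)\longrightarrow0.
\]
So $h$ lifts to a class $h_A\in H^2(X_A)$.  By strictness, we may choose
$h_A\in W_2H^2(X_A)$.  Its coboundary in $H^3(X_U,X_A)$ then lies in $W_2M_X$.
By \eqref{eq-W2}, we can change $h_A$ by an element of $H^1(A,V)$ so that this
coboundary vanishes.  The resulting class extends to $X_U$ and induces $h$.
\end{proof}

\subsection{Algebraic codimension one}

For elliptic fibrations, the meromorphy required in
Proposition~\ref{prop-d2} holds with no condition on the singular fibers.  We
verify this with the Weierstrass function.

\begin{lemma}\label{lem-weierstrass}
If the general fiber of $f$ is an elliptic curve, then, after shrinking
$B^\circ$, the family $J$ is algebraic and $\delta$ is meromorphic.
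\end{lemma}

\begin{proof}
The sheaf $f_*(K_X\otimes f^*K_B^{-1})$ is coherent of rank one on the
projective manifold $B$, so it has a nonzero rational section.  After
shrinking $B^\circ$, this is a nowhere vanishing relative one-form $\eta$ on
$X^\circ$.  The dual vertical vector field is meromorphic on $X$.  Letting it
act on the second factor, we obtain a meromorphic vector field $\xi$ on a
smooth compactification $Y$ of $Y^\circ$ which resolves its closure in
$X\times X$.

The period lattices of $\eta$ define holomorphic functions $g_2,g_3$ on
$B^\circ$ and a meromorphic function $P=\wp(\int_x^{x'}\eta)$ on $Y^\circ$.
Let $\Gamma\subset Y$ be the closure of the diagonal.  The sheaf
$p_{1*}\mc O_Y(2\Gamma)$ has rank two.  Over each connected Stein open set
$O\subset X$, it therefore has a section $\psi$ which is nonconstant on the
general fiber of $p_1$.  On such a fiber $\psi=aP+b$ with $a\neq0$, and the
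identity $\wp'''=12\wp\wp'$ gives
\[
 P=\frac{\xi^3\psi}{12\,\xi\psi}.
\]
Thus $P$ is meromorphic on all of $Y$.  So are $\xi P$ and the pull-backs of
\[
 g_2=12P^2-2\xi^2P,\qquad g_3=4P^3-g_2P-(\xi P)^2.
\]
By Remmert's proper mapping theorem, $g_2$ and $g_3$ are meromorphic on $B$,
hence rational.  Therefore $J$ is the algebraic family
$y^2=4x^3-g_2x-g_3$, and $\delta=(P,\xi P)$ is meromorphic.
\end{proof}

\begin{prop}\label{prop-a}
Assume $(\mathrm H)$.  If $X$ has a fibration onto a projective manifold with
elliptic general fiber, then $X\in\mc C$.
\end{prop}

\begin{proof}
Let $Q$ be the class of degree one on the smooth fibers.  By
Lemma~\ref{lem-weierstrass} and Proposition~\ref{prop-d2}, $d_2Q=0$ over a
suitable $B^\circ$.  By Lemma~\ref{lem-torsor}, $Q$ extends to $X^\circ$, and by
strictness, as in \eqref{eq-strict}, it extends to $X$.  Now apply
Theorem~\ref{thm-nakayama}.
\end{proof}

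\subsection{Smooth families of Moishezon manifolds}

Suppose from now on that $f:X\to B$ is a submersion and that $(\mathrm H)$
holds.  For a general complete intersection curve $C\subset B$, the map
$\pi_1(C)\to\pi_1(B)$ is onto.  If the fibers satisfy the $\ddb$-lemma, then
Lemma~\ref{lem-base-change} shows that $X_C\to C$ satisfies the hypothesis of
Theorem~\ref{main-monodromy}.  The conclusions of that theorem and of
Proposition~\ref{prop-monodromy} therefore hold over $B$.

\begin{prop}\label{prop-b}
Assume $(\mathrm H)$.  If $f:X\to B$ is a holomorphic submersion with
Moishezon fibers onto a projective manifold, then $X\in\mc C$.
\end{prop}

\begin{proof}
The fibers satisfy the $\ddb$-lemma.  Hence the Hodge filtration varies
holomorphically, and the sheaves $R^qf_*\mc O_X$ are locally free and commute
with base change.  Let $F$ be a very general fiber, of dimension $d\geq1$.
Every rational $(p,p)$-class on $F$ remains of type $(p,p)$ under parallel
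transport.  By Theorem~\ref{main-monodromy}, its monodromy orbit is finite.

\smallskip
\noindent\emph{Step 1: the relative Albanese variety is K\"ahler.}
Let $\nu:F'\to F$ be a modification with $F'$ projective, and let $\ell$ be an
ample class on $F'$.  The class $\gamma=\nu_*(\ell^{d-1})$ defines a
polarization $(\alpha,\beta)\mapsto\int_F\alpha\beta\gamma$ of $H^1(F)$.  Under
parallel transport, this form stays nondegenerate and compatible with the
Hodge structure, so it stays a polarization.  The sum over the orbit of
$\gamma$ is a flat polarization of $V$.  Thus $J$ is projective.  Since
$\delta$ is holomorphic, Proposition~\ref{prop-d2} applies with $B^\circ=B$.

The Albanese maps given by local sections of $f$ glue to a map
$\mathrm{alb}:X\to T$, where $T\to B$ is a torsor under $J$.  Let $Q$ be the
flat polarization class on the fibers of $T$.  We have
$d_2(\mathrm{alb}^*Q)=0$, and $\mathrm{alb}$ induces an isomorphism on the
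first cohomology of the fibers.  So $d_2Q=0$, and $T$ is K\"ahler by
Lemma~\ref{lem-torsor}.

\smallskip
\noindent\emph{Step 2: a flat big class.}
Let $U\subset B$ be a coordinate ball.  A flat integral class of type $(1,1)$
over $U$ has zero image in
$H^2(X_U,\mc O)=H^0(U,R^2f_*\mc O_X)$, and so is the first Chern class of a
line bundle on $X_U$.  Fix one such bundle for each class and each ball of a
countable basis.  On a very general fiber, the spaces of sections of all their
powers have the minimal dimension.  Bigness on a Moishezon manifold depends
only on the first Chern class.  Hence a class which is big on a very general
fiber over $U$ is big on every fiber over $U$.

Applying this along chains of balls, we see that a big class on $F$ stays big
under parallel transport.  A multiple of the sum over its orbit is a section
$h$ of $R^2f_*\mb Z$ which is big on every fiber.

\smallskip
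\noindent\emph{Step 3: a K\"ahler model.}
Cover $B$ by finitely many balls $U_i$, and choose line bundles $L_i$ on
$X_{U_i}$ with $c_1(L_i)=h$.  Over a ball $U\subset U_i\cap U_j$, the bundle
$L_i\otimes L_j^{-1}$ comes from $H^1(X_U,\mc O)=H^1(T_U,\mc O)$.  It is
therefore pulled back from $T_U$.

Let $\tau:X\to T'$ be the first map in the Stein factorization of
$\mathrm{alb}$.  The space $T'$ is finite over $T$, so $T'\in\mc C$.  Locally
over $T'$, the bundles $L_i$ and $L_j$ are isomorphic, and the isomorphism is
unique up to a unit of $\mc O_{T'}$.  For each $m$, the spaces
$\mb P(\tau_*L_i^m)$ consequently glue to a compact complex space
$\mc P\to T'$.  The evaluation maps define a meromorphic map
$X\dashrightarrow\mc P$ over $T'$.  As $h$ is big on the fibers of $f$, this
map is generically finite onto its image for suitable $m$.

The Fitting ideals of the sheaves $\tau_*L_i^m$ agree on overlaps.  Hence there
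is a modification $T''\to T'$, with $T''$ a K\"ahler manifold, on which these
sheaves become locally free modulo torsion.  The component of $\mc P$
dominating $T'$ is thus bimeromorphic to a bundle of projective spaces over
$T''$, which is K\"ahler.  The class $\mc C$ is stable under subvarieties and
generically finite covers \cite{Fj78,Va89}.  So $X\in\mc C$.
\end{proof}

\subsection{Fiber bundles with K\"ahler fiber}

Here the K\"ahler classes need not be rational, and we use
Proposition~\ref{prop-monodromy} with real coefficients.

\begin{prop}\label{prop-c}
Assume $(\mathrm H)$.  If $f:X\to B$ is a holomorphic fiber bundle with
K\"ahler fiber $F$ over a projective manifold, then $X$ is K\"ahler.
\end{prop}

\begin{proof}
The monodromy is induced by automorphisms $\gamma$ of $F$.  It preserves
$H^{1,1}(F,\mb R)$, where its eigenvalues have modulus one by
Proposition~\ref{prop-monodromy}.(i).  Let $\omega_F$ be a K\"ahler form,
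$d=\dim F$, and let $\sigma$ be a nonzero holomorphic two-form.  For some $c$,
the form $c\,\omega_F^2-\sigma\wedge\bar\sigma$ is positive.  Thus, for all
$k\in\mb Z$,
\[
 \int_F(\gamma^k)^*(\sigma\wedge\bar\sigma)\wedge\omega_F^{d-2}
 \leq c\int_F\bigl((\gamma^k)^*\omega_F\bigr)^2\wedge\omega_F^{d-2}.
\]
The left-hand side is a squared norm of $(\gamma^k)^*\sigma$, and the
right-hand side grows at most polynomially in $|k|$.  So all eigenvalues on
$H^2(F,\mb C)$ have modulus one, and the congruence subgroup of level $3$ acts
unipotently.  By Proposition~\ref{prop-monodromy}.(ii), the monodromy on
$H^{1,1}(F,\mb R)$ is finite.  Averaging gives an invariant K\"ahler class.  By
the Hodge--Riemann relations, the monodromy on $H^1(F,\mb Z)$ is then finite as
well.

Let $B'\to B$ be a finite Galois \'etale cover on which this last monodromy is
trivial.  The bundle $f':X'=B'\times_BX\to B'$ satisfies the $\ddb$-lemma by
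Lemma~\ref{lem-base-change}.  We claim that $f'^*$ is injective on
$H^2(B',\mb C)$.  As it preserves the Hodge decompositions, we may check each
type separately.  A nonzero holomorphic two-form on $X'$ is not exact.  If
$\alpha$ is a closed $(1,1)$-form on $B'$ with $f'^*\alpha=\ddb\psi$, then
$\psi$ is pluriharmonic, hence constant, on the fibers.  So $\psi$ descends
and $\alpha$ is exact.  This proves the claim.

The five-term exact sequence now gives $b_1(X')=b_1(B')+b_1(F)$.  By
Theorem~\ref{thm-blanchard}, $X'$ is K\"ahler, and so is its finite \'etale
quotient $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
The class $\mc C$ is stable under products and modifications, and its smooth
members satisfy the $\ddb$-lemma.  So (i) implies (ii) and (iii).

Conversely, assume (ii) or (iii).  There is nothing to prove if $n\leq1$, or if
the base or the fiber in case (b) or (c) is a point.  Otherwise,
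$(\mathrm H)$ holds by Corollary~\ref{cor-H}.  Cases (b) and (c) then follow
from Propositions~\ref{prop-b} and~\ref{prop-c}.

In case (a), $X$ is Moishezon if $a(X)=n$.  Let $a(X)=n-1$.  The three
conditions depend only on the bimeromorphic class of $X$.  We may therefore
assume that the algebraic reduction is a fibration onto a projective manifold.
Its general fiber is an elliptic curve \cite[Theorem 12.4]{Ue75}, and
Proposition~\ref{prop-a} applies.
\end{proof}

\section{Examples and limits of the criterion}\label{examples-part}

The two examples below show that each of the obstructions discussed in the
introduction occurs on a $\ddb$-manifold.  Both are threefolds, so all their
modifications satisfy the lemma.  Hence the product in
Theorem~\ref{main-thm}.(ii) cannot be replaced by $X$.

\begin{ex}[Infinite monodromy]
The completely solvable Nakamura manifold $X$ is a bundle of two-dimensional
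complex tori over an elliptic curve $C$.  In suitable linear coordinates, its
monodromy is generated by $(w_1,w_2)\mapsto(\lambda w_1,\lambda^{-1}w_2)$ with
$\lambda>1$.  For a general choice of $C$, it satisfies the $\ddb$-lemma
\cite{Ka13,AK17}.  It is not K\"ahler, so it lies outside $\mc C$ by
Theorem~\ref{main-thm}.

The class of $\sqrt{-1}\,dw_1\wedge d\bar w_1$ spans a local system $\Sym^2W$
of type $(1,1)$, where $W$ has rank one and no flat metric.  By
Theorem~\ref{thm-wall} and Proposition~\ref{prop-harmonic-flat}, the smooth
threefold $C'\times_CX$ fails the lemma for some branched double cover
$C'\to C$.  It is bimeromorphic to a hypersurface of $X\times\mb P^1$.  By
Lemma~\ref{lem-heredity}, $X\times\mb P^2$ is not bimeromorphically $\ddb$.
\end{ex}

\begin{ex}[An invariant class which does not extend]
The simply connected $\ddb$-threefold $X$ of \cite{ASTT20} is a resolution of a
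finite quotient of an Iwasawa manifold.  Like the latter, it has algebraic
dimension two and lies outside $\mc C$.  The point class on its general
elliptic fiber is invariant but, by Theorem~\ref{thm-nakayama}, does not
extend.  By Corollary~\ref{cor-counterexamples}, the simply connected
$\ddb$-manifold $X\times X\times\mb P^1$ has a modification for which the
lemma fails.
\end{ex}

\begin{rem}\label{rem-limits}
Arbitrary singular fibers are allowed in case (a).  For fibers of higher
dimension, Proposition~\ref{prop-harmonic-flat} requires a submersion and a
flat system of $(p,p)$-classes.  Our proof therefore does not cover degenerate
fibers of dimension at least two, or non-algebraic fibers with varying complex
structure.  It says nothing about manifolds of algebraic dimension zero, and we
make no claim about Question~\ref{quest-main} in those cases.
\end{rem}

\end{document}
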